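\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\on}{\operatorname}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{R}\mathbb{P}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\inv}{\on{inv}}
\newcommand{\cd}{\on{cd}_p}

\begin{document}

\title{Heegaard splittings of number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a number field and $p$ a prime. After a suitable $p$-adic completion, the Galois group of each local field $K_v$ is presented by a single relation $r_v$. At a real place this relation is $c^2$, at a tame place it is $\sigma\tau\sigma^{-1}\tau^{-q}$, and at a place above $p$ it is a longer word of the kind found by Demushkin. The quadratic part of $r_v$ is the Hilbert symbol at $v$. Thus Hilbert's reciprocity law says that the product of the local relations is trivial to a first approximation. We will show that this product can be made exactly trivial, in a free group, and that the resulting equation describes the global Galois group.

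The motivation comes from topology. Number rings have long been compared with 3-manifolds, and local fields with their boundary surfaces (\cite{morishita}, \cite{reznikov}). Clausen \cite{clausen} recently made the comparison exact on the level of cohomology. His \emph{Weil-Moore anima} $X_{K,S}$ has Euler characteristic zero, and it satisfies 3-dimensional Poincar\'e duality relative to a boundary with one component for each place in $S$. A real place contributes $\RP^2$ and a complex place contributes $S^2$. He asks in what sense these objects carry a geometric structure.

In ordinary topology, duality does not suffice to make a space a 3-manifold. What does suffice is a \emph{Heegaard splitting}: a description as two compression bodies glued along a homotopy equivalence of closed surfaces. Our main theorem says that Weil-Moore anima have Heegaard splittings $p$-adically, that both halves can be built entirely out of local fields, and that the gluing map is as unique as it can be.

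To state it, fix a finite Galois extension $L/K$ containing $\mu_p$, with group $\Gamma$. We complete all groups and anima \emph{relative to $\Gamma$}: we keep $\Gamma$, and $p$-complete what lies above it. Since $L$ is arbitrary, any given finite quotient of the absolute Galois group can be retained. Call a finite set $S$ of places \emph{admissible} if it contains the archimedean places, the places above $p$, and the places ramified in $L$. Write $G_S$ and $G_v$ for the completions of $G_{K,S}$ and $G_{K_v}$, and $X_S$ and $X_v$ for those of the corresponding Weil-Moore anima. Then
$$X_v\simeq BF_v\cup_{r_v}e^2,$$
where $F_v$ is free of rank
$$n_v=0,\quad 1,\quad 2,\quad [K_v:\Q_p]+2$$
according as $v$ is complex, real, finite and prime to $p$, or above $p$. (If $v\nmid p$ is wildly ramified in $L$, then ``free'' is meant cohomologically; see Lemma \ref{local}.)

For a finite ordered set $D$ of places, put
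$$F_D=\coprod_{v\in D}F_v,\qquad w_D=\prod_{v\in D}r_v,\qquad \Sigma_D=BF_D\cup_{w_D}e^2,\qquad C_D=\bigvee_{v\in D}X_v.$$
Thus $\Sigma_D$ is the connected sum of the surfaces $X_v$. The pinch map $\Sigma_D\to C_D$ models the inclusion of the outer boundary in the compression body obtained by joining the thickened surfaces with 1-handles. To map $C_D$ to a global object we must choose a \emph{base path} for each $v$, which singles out one map from $G_v$ in its conjugacy class. Finally, let $d(-)$ denote the minimal number of topological generators.

\begin{theorem}\label{main}
Let $S$ be admissible and let $g\geq |S|+d(G_S)$. There are disjoint sets of places $A\supset S$ and $B$, each with $g$ elements, and base paths for which $F_A$ and $F_B$ both surject onto $G=G_{A\cup B}$, together with an isomorphism
$$\theta:F_B\overset{\sim}{\longrightarrow}F_A$$
over $G$, such that:
\begin{enumerate}
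\item In $F_A$ we have
$$\prod_{v\in A}r_v\cdot\prod_{v\in B}\theta(r_v)=1.$$
\item The $2g$ factors of this product normally generate the kernel of $F_A\to G$.
\item The induced equivalence $\Sigma_B\simeq\Sigma_A$ gives
$$X_{A\cup B}\simeq C_A\cup_{\Sigma}C_B,$$
compatibly with the local-to-global maps.
\item Given $A$, $B$ and the base paths, properties 1 and 2 determine $\theta$ up to automorphisms of the two compression bodies (Definition \ref{handlebodygroup}).
\end{enumerate}
\end{theorem}

In other words, a connected sum of local fields is isomorphic to another connected sum of local fields, and the global field is what one gets by gluing along the isomorphism. There is no hypothesis on $p$, on real places, or on Leopoldt's conjecture.

The surfaces $X_v$ are oriented by the cyclotomic character, so they are not completions of ordinary surfaces. This twist becomes less visible as $K$ acquires roots of unity, and then we get genuine manifolds. For a group $H$, set $H^{(1)}=H$ and $H^{(k+1)}=(H^{(k)})^p[H,H^{(k)}]$.

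\begin{theorem}\label{manifold}
Let $k\geq2$, suppose that $K$ contains the $p^{k^2}$-th roots of unity, and take $L=K$. For every admissible $S$ there is a compact connected oriented 3-manifold $Y$, with boundary components $Y_v$ of genus $n_v/2$ indexed by $v\in S$, and there are isomorphisms
$$\pi_1Y/(\pi_1Y)^{(k)}\simeq G_S/G_S^{(k)},\qquad \pi_1Y_v/(\pi_1Y_v)^{(k)}\simeq G_v/G_v^{(k)},$$
which are compatible, up to conjugation, with the maps from the boundary groups and the local groups.
\end{theorem}

\begin{remark}
The structure we obtain is topological and $p$-adic. We do not construct the global Fargues-Fontaine curve hoped for in \cite{clausen}, and the connected component of the Weil group enters only through the archimedean boundary. The sets $A$ and $B$ depend on $L$ and $p$, and $\theta$ is produced by successive approximation rather than by a formula.
\end{remark}

Here are some consequences of Theorem \ref{main}.

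\begin{enumerate}
\item The auxiliary places can be filled back in. This splits $X_S$ itself into a compression body and a handlebody of genus $g$ (Corollary \ref{filled}).

\item The derived space of deformations of a global mod $p$ representation is the intersection of two products of \emph{local} deformation spaces, inside the deformation space of a surface (Corollary \ref{deformations}). The global-to-local map of parameter spaces is the only global ingredient on the spectral side of the conjecture stated in the introduction of \cite{clausen}. On framed formal neighborhoods, and with ramification in $A\cup B$, that map is therefore determined by $\theta$.

\item The least possible $g$ differs from $d(G_S)$ by at most $|S|$. So Shafarevich's question, whether $G_{K,S}$ is finitely generated, asks whether the Heegaard genus stays bounded as $L$ grows (Corollary \ref{rank}).

\item Already for $\Q$ the isomorphism has local content. At $p=2$ it gives $X_{\Q_2}\simeq\RP^2\,\#\,X_{\Q_5}$, which recovers the known presentation of the maximal pro-2 Galois group of $\Q_2$ (Example \ref{q2}).
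\end{enumerate}

Let us place this among earlier work. Describing a 3-manifold by a surface group with two quotients goes back to Stallings \cite{stallings2}. Presentations of $G_S$ by local relations, when $\Gamma=1$, are due to Koch \cite{koch}. In the same pro-$p$ setting, Kuz'min and Wingberg studied free product decompositions, and Wingberg a product formula (\cite[Chapter X]{nsw}, \cite{wingberg}). These are the closest precursors of parts 1 and 2 known to us, and we claim no priority for special cases that can be extracted from them. Cutting and gluing of pro-$p$ surfaces is developed by Wilkes \cite{wilkes} and by Gropper and Ben-Bassat \cite{gropper}. We do not know of an earlier Heegaard splitting for general number fields, nor of an earlier uniqueness statement.

Our approximation argument descends from the classification of Demushkin groups (\cite{serredem}, \cite{labute}) and from its version over a finite quotient (\cite{jw}). For general $\Gamma$, correcting an error in a relation seems to require solving quadratic equations. We avoid this by conjugating the local factors separately, which changes the product of the relations in a linear way. The surgery argument deducing Theorem \ref{manifold} is that of Turaev \cite{turaev} and Garoufalidis-Levine \cite{gl}, with mod $p$ coefficients; compare also Sawin-Wood \cite{sw}.

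\section{Background on completions}

In profinite groups, all subgroups, normal closures and commutator subgroups are taken closed. We write $[x,y]=xyx^{-1}y^{-1}$. A \emph{module} is a finite $p$-primary discrete module, and a \emph{compact module} is an inverse limit of these. We write $Z^1$ for continuous cocycles, and $dm$ for the cocycle $x\mapsto xm-m$.

\begin{definition}
A \emph{$\Gamma$-group} is a finitely generated profinite group with a continuous map to $\Gamma$ whose kernel is pro-$p$. Maps of $\Gamma$-groups are maps over $\Gamma$.
\end{definition}

A finitely generated group over $\Gamma$ is completed to a $\Gamma$-group by replacing the kernel with its maximal pro-$p$ quotient. In this way we get coproducts of $\Gamma$-groups, and free $\Gamma$-groups on finite sets over $\Gamma$. The simple modules of a $\Gamma$-group are those of its image in $\Gamma$. We use the following standard facts.

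\begin{enumerate}
\item[(G1)] A $\Gamma$-group $F$ has $\cd F\leq1$ if and only if maps from $F$ lift along all surjections of $\Gamma$-groups (\cite[I.3.4]{serre}). This holds for free $\Gamma$-groups and passes to coproducts.
\item[(G2)] A surjective endomorphism of a $\Gamma$-group is bijective. If $H$ is generated by $n$ elements, then any $n$ generators of a quotient lift to generators of $H$ (Gasch\"utz \cite{gaschutz}).
\item[(G3)] For a $\Gamma$-group $H$, the ring $\Z_p[[H]]$ is semiperfect. Hence a compact projective module $T$ with $\dim\Hom(T,V)=n\dim V$ for all simple $V$ is free of rank $n$. Moreover, two surjections from free modules of the same finite rank onto a given module differ by an isomorphism. The same holds over $\F_p[\Gamma]$.
\end{enumerate}

\begin{lemma}\label{surj}
Let $H'\to H$ be a map of $\Gamma$-groups with the same image in $\Gamma$.
\begin{enumerate}
\item It is surjective if and only if $Z^1(H,V)\to Z^1(H',V)$ is injective for all simple $V$.
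\item If these maps are bijective and $\cd H\leq1$, it is an isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
For 1, suppose the image lies in a maximal open subgroup $U$. The kernel of $H\to\Gamma$ acts transitively on $H/U$. So this primitive action has a nontrivial normal $p$-subgroup, and is therefore an affine action on a simple module $V$. Its cocycle is nonzero and vanishes on $U$. The converse is clear. For 2, the kernel $N$ is pro-$p$, and the five-term sequence gives $\Hom_{H'}(N,V)=0$ for all simple $V$. Thus $N=1$.
\end{proof}

\begin{remark}\label{modify}
Let $\theta:F\to H$ be a map of $\Gamma$-groups with $\cd F\leq1$. Let $U'\subset U$ be normal subgroups of $H$ mapping trivially to $\Gamma$, with $U/U'$ abelian. For $c\in Z^1(F,U/U')$, the formula $x\mapsto c(x)\theta(x)$ defines a map to $H/U'$, which lifts to $H$ by (G1). We say that such a lift is obtained by \emph{modifying $\theta$ by $c$}. It agrees with $\theta$ modulo $U$.
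\end{remark}

Now we turn to anima. Call an anima over $B\Gamma$ \emph{$p$-finite} if its fiber has finitely many components and finitely many nontrivial homotopy groups, all finite $p$-groups. We work in the pro-category of these. Completion into this category preserves colimits, completes $\pi_1$ as above, and preserves cohomology with coefficients in modules over the completed $\pi_1$. By Postnikov induction, a map of connected objects is an equivalence if it is an isomorphism on $\pi_1$ and on cohomology with all such coefficients. All wedges, cell attachments and pushouts are formed here. The groups $G_S$ and $G_v$ have the same cohomology as $G_{K,S}$ and $G_{K_v}$ (\cite[\S7.5, \S10.4]{nsw}).

For a module $M$, put $M'=\Hom(M,\Q_p/\Z_p(1))$. For $D\subset S$, write $H^i(X_S,D;M)$ for cohomology relative to $\bigsqcup_{v\in D}X_v$. We need the following results of \cite{clausen}, where they appear as Example 7.8, Theorems 8.1 and 8.9, Example 8.10, Lemmas 8.14 and 8.17, and Theorems 8.19, 8.33 and 8.35.

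\begin{theorem}\label{input}
Let $S$ be admissible.
\begin{enumerate}
\item For finite $v$ we have $X_v=BG_v$. For real and complex $v$, $X_v$ is the completion of $\RP^2$ and of $S^2$ respectively. We have $\pi_1X_S=G_S$, and the map $X_S\to BG_S$ is an isomorphism on cohomology relative to the archimedean places.
\item The cohomology of $X_S$ and of $X_v$ with coefficients in a module is finite and vanishes above degree $2$. For an $\F_p$-module $V$, the Euler characteristics are $0$ and $(2-n_v)\dim V$ respectively.
\item The groups $H^i(X_v,M)$ and $H^{2-i}(X_v,M')$ are dual under cup product. Compatibly with this, $H^i(X_S,D;M)$ and $H^{3-i}(X_S,S\setminus D;M')$ are dual.
\item For $v\notin S$, $X_S$ is the pushout of $X_{S\cup\{v\}}\leftarrow X_v\to S^1$, where the second map kills inertia.
\end{enumerate}
\end{theorem}

In 3, the case of general $D$ follows from the cases $D=\emptyset,S$ and local duality, by the five lemma. After completion, the maps between these anima are unique up to homotopy (\cite[Remark 7.13]{clausen}).

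Fix a generator of $\Z_p(1)$. The cyclotomic character extends to ring maps $\chi$ from $\Z_p[[G_S]]$ and $\Z_p[[G_v]]$ to $\Z_p$. Let $J$ and $J_v$ be their kernels. Local duality gives isomorphisms $\inv_v:H^2(X_v,M)\simeq M/J_vM$. Once base paths are chosen, global duality gives an exact sequence
\begin{equation}\label{tail}
H^2(X_S,M)\xrightarrow{(\inv_v)}\bigoplus_{v\in S}M/J_vM\xrightarrow{\ \sum\ }M/JM\to0.
\end{equation}
We also note that
\begin{equation}\label{balance}
\sum_{v\in S}(2-n_v)=\sum_{v\mid\infty}[K_v:\mathbb R]-\sum_{v\mid p}[K_v:\Q_p]=0.
\end{equation}

\section{Local fields as surfaces}

Suppose $F\to H$ is a surjection of $\Gamma$-groups with kernel $R$, and $\cd F\leq1$. An equivariant map $f:R^{ab}\to M$ gives a class $[f]\in H^2(H,M)$ by pushing out the extension $F/[R,R]$. Every class arises this way, and $[f]=0$ exactly when $f$ extends to a cocycle on $F$. We orient 2-cells so that $[f]$ takes the value $f(r)$ on a cell attached along $r$.

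\begin{lemma}\label{local}
For each place $v$ there are a surjection of $\Gamma$-groups $F_v\to G_v$ and an element $r_v$ normally generating its kernel, such that for all $G_v$-modules $M$:
\begin{enumerate}
\item $\cd F_v\leq1$ and $|Z^1(F_v,M)|=|M|^{n_v}$;
\item the map $Z^1(F_v,M)\to M$, $c\mapsto c(r_v)$, has image $J_vM$;
\item there is an equivalence $X_v\simeq BF_v\cup_{r_v}e^2$, independent of $M$, under which $\inv_v$ is evaluation on the 2-cell.
\end{enumerate}
Unless $v\nmid p$ is wildly ramified in $L$, we can take $F_v$ free on $n_v$ generators. If $v\nmid p$ is finite and unramified in $L$, with residue field of order $q$, we can take $r_v=\sigma\tau\sigma^{-1}\tau^{-q}$ with $\sigma$ a Frobenius element and $\tau$ a generator of inertia.
\end{lemma}
\begin{proof}
For archimedean $v$, use the usual cell structure of $S^2$ or $\RP^2$, and rescale the 2-cell by a unit of $\Z_p$ to get 3.

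For finite $v$, choose a free $\Gamma$-group $F'$ of rank $n_v+m$ surjecting onto $G_v$, with $m\geq0$ and kernel $R'$. Put $\Lambda_v=\Z_p[[G_v]]$. Since $\cd G_v=2$, the exact sequence
$$0\to (R')^{ab}\to\Lambda_v^{n_v+m}\to\Lambda_v\to\Z_p\to0$$
shows that $(R')^{ab}$ is projective. By the Euler characteristic formula and (G3), it is free of rank $m+1$.

In a basis, the natural surjection $\Hom((R')^{ab},M)\to H^2(G_v,M)=M/J_vM$ is given by $m+1$ scalars in $\Lambda_v/J_v=\Z_p$, one of which is a unit. So we may choose the basis $r,s_1,\dots,s_m$ such that $\inv_v[f]=f(r)$. Lift it to $R'$, let $F_v$ be the quotient of $F'$ by the $s_i$, and let $r_v$ be the image of $r$. Since $R'$ is pro-$p$, the lifted basis generates it normally.

By construction, the image of $Z^1(F',M)$ under $c\mapsto(c(r),c(s_1),\dots,c(s_m))$ is $J_vM\times M^m$. This gives 2 and the count in 1. Given an extension of $F_v$ by a simple module, lift $F'$ to it and modify the lift by a cocycle so as to kill the $s_i$. This splits the extension, so $\cd F_v\leq1$. Finally, the map $BF_v\cup_{r_v}e^2\to BG_v$ is an isomorphism on $\pi_1$ and on cohomology, which gives 3.

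We can take $m=0$ when $G_v$ is generated by $n_v$ elements. This is clear in the tame case, and for $v\mid p$ it is \cite[7.4.1]{nsw}. In the unramified case the displayed relation generates the kernel, and 3 is arranged by replacing $\tau$ with a unit power.
\end{proof}

Fix these choices. For a set $D$ of places with base paths to $G=G_S$, let $N_D\subset F_D$ be the normal closure of the $r_v$, and put
$$H_D=F_D/N_D=\coprod_{v\in D}G_v,\qquad n_D=\sum_{v\in D}n_v.$$
We have $Z^1(F_D,M)=\prod_v Z^1(F_v,M)$ and $c(w_D)=\sum_vc(r_v)$. The right ideal $J$ is generated by the elements $x-\chi(x)$, for $x$ in any generating set of $G$. Hence, if $F_D\to G$ is surjective, then for every compact $G$-module $M$ we have
\begin{equation}\label{fox}
\{c(w_D):c\in Z^1(F_D,M)\}=\sum_{v\in D}J_vM=JM.
\end{equation}

The next lemma says that a map of degree $\pm1$ between connected sums is surjective. We write $R=R_1\supset R_2\supset\cdots$ for the lower central series of a group $R$.

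\begin{lemma}\label{degreeone}
Suppose $F_D$ and $F_E$ surject onto $G$, and let $R=\ker(F_D\to G)$. Let $\theta:F_E\to F_D$ be a map over $G$ with $\theta(w_E)^{\pm1}\equiv w_D$ modulo $R_3$. Then $\theta$ is surjective. If $n_D=n_E$, it is an isomorphism.
\end{lemma}
\begin{proof}
Let $V$ be simple, $c\in Z^1(F_D,V)$ and $c'\in Z^1(F_D,V')$. Since $\cd F_D\leq1$, there is a continuous $e:F_D\to\F_p(1)$ with
$$e(xy)=e(x)+xe(y)+\langle c(x),xc'(y)\rangle.$$
It is unique up to a cocycle, and cocycles valued in $\F_p(1)$ kill every $r_v$ by Lemma \ref{local}. So $b_v(c,c')=e(r_v)$ and $b(c,c')=e(w_D)$ are well-defined bilinear forms, and
\begin{equation}\label{triangular}
b(c,c')=\sum_vb_v(c,c')+\sum_{u<v}\langle c(r_u),c'(r_v)\rangle.
\end{equation}

The form $b_v$ depends only on the restrictions to $F_v$, and we claim it is nondegenerate there. Taking $e(x)=\langle c(x),xm'\rangle$ and $e(x)=-\langle m,c'(x)\rangle$ respectively, we find
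$$b_v(c,dm')=\langle c(r_v),m'\rangle,\qquad b_v(dm,c')=-\langle m,c'(r_v)\rangle.$$
Suppose $b_v(c,-)=0$. The first formula gives $c(r_v)=0$, so $c$ is a cocycle on $X_v$. On such cocycles $b_v$ is, up to sign, the invariant of the cup product. So local duality gives $c=dm$ on $F_v$. By the second formula $m$ annihilates $J_vV'$, so $m$ is $G_v$-invariant and $c|_{F_v}=0$. This proves the claim. Since \eqref{triangular} is block triangular, $b$ is nondegenerate too.

Now suppose $c\circ\theta=0$. For any $c'$, the function $e\circ\theta$ is then a cocycle on $F_E$, so it kills $w_E^{\pm1}$. On $R$, the triple $(c,c',e)$ is a homomorphism to a Heisenberg group, so $e|_R$ factors through $R/R_3$. Thus $b(c,c')=e(w_D)=0$, and $c=0$. Both conclusions follow from Lemma \ref{surj} and the count in Lemma \ref{local}.
\end{proof}

\section{Choosing the places}

\begin{definition}
A \emph{bisection} is a partition of an admissible set into ordered subsets $A$ and $B$, together with base paths to $G=G_{A\cup B}$, such that:
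\begin{enumerate}
\item $A$ contains the archimedean places, and $F_v$ is free for $v\in B$;
\item $n_A=n_B$;
\item $F_A$ and $F_B$ both surject onto $G$.
\end{enumerate}
\end{definition}

By \eqref{balance}, condition 2 says that $n_A=n_B=|A|+|B|$. In particular $B$ is nonempty. To produce bisections we need two criteria for generation, in the style of Gasch\"utz.

\begin{lemma}\label{generation}
Let $H$ be a $\Gamma$-group mapping onto $\Gamma$, with kernel $N$.
\begin{enumerate}
\item If $d(\Gamma)\leq a$ and $\dim Z^1(H,V)\leq a\dim V$ for all simple $V$, then $d(H)\leq a$.
\item Let $H_1,\dots,H_a\to H$ be maps whose images generate $\Gamma$. They can be conjugated by elements of $N$ so as to generate $H$ if and only if, for all simple $V$,
$$\dim H^1(H,\textstyle\bigsqcup H_i;V)\leq(a-1)\dim V.$$
\end{enumerate}
\end{lemma}
\begin{proof}
We start with 2. The relative $H^1$ consists of the tuples $(c,m_2,\dots,m_a)$ with $c\in Z^1(H,V)$, $c|_{H_1}=0$ and $c|_{H_i}=dm_i$. As a functor on $\F_p[\Gamma]$-modules it is left exact. So it equals $\Hom(\Omega,V)$ for a finite module $\Omega$, with universal tuple $(\omega,\omega_2,\dots,\omega_a)$. The inequalities say that $\Omega$ can be generated by $a-1$ elements.

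By Lemma \ref{surj}, the $H_i$ generate $H$ exactly when the $\omega_i$ generate $\Omega$. Since the $H_i$ generate $\Gamma$, the $\omega_i$ do generate the quotient of $\Omega$ by the submodule $\omega(N)$. Conjugating $H_i$ by $n\in N$ replaces $\omega_i$ with $\omega_i-\omega(n)$. By (G3), if $\Omega$ has $a-1$ generators, then any $a-1$ generators of a quotient lift to generators. This proves 2.

For 1, let $\Omega$ represent $Z^1(H,-)$, with universal cocycle $\omega$. Lift generators of $\Gamma$ to $x_1,\dots,x_a\in H$. They generate $H$ exactly when the $\omega(x_i)$ generate $\Omega$. Since $\omega(nx_i)=\omega(n)+\omega(x_i)$ for $n\in N$, the same argument applies.
\end{proof}

\begin{proposition}\label{bisect}
Let $S$ be admissible and $g\geq|S|+d(G_S)$. There is a bisection with $A\supset S$ and $|A|=|B|=g$.
\end{proposition}
\begin{proof}
We begin with an observation. Let $S'$ be admissible and let $D$ be a finite set of places outside $S'$ whose Frobenius elements generate $G_{S'}$. Then the $G_v$, $v\in D$, generate $G_{S'\cup D}$, for any lifts of the base paths. Indeed, a cocycle with values in a simple module which vanishes on these groups also vanishes on the normal closure of their inertia subgroups. So it factors through $G_{S'}$ and is zero, and Lemma \ref{surj} applies. Moreover, such a $D$ exists with any cardinality at least $d(G_{S'})$. This follows from Chebotarev's theorem, because the Frattini subgroup of $G_{S'}$ is open.

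Apply this to $S$ to get $A\supset S$ with $|A|=g$ whose local groups generate $G_A$. For simple $V$, the Euler characteristic formula, duality and Lemma \ref{generation} give
$$\dim Z^1(G_A,V)=\dim V+\dim H^2(X_A,V)=\dim V+\dim H^1(X_A,A;V')\leq g\dim V.$$
Since $d(\Gamma)\leq g$, we get $d(G_A)\leq g$. So we may apply the observation again, obtaining $B$ with $|B|=g$ whose local groups generate $G=G_{A\cup B}$. By \eqref{balance}, $n_A=2g=n_B$.

It remains to choose the base paths for $A$. Lift those already chosen in $G_A$, so that the local groups at $A$ generate $\Gamma$. Put $X=X_{A\cup B}$. The cohomology $H^*(X,A;V)$ vanishes in degree $0$, and by duality in degree $3$. By \eqref{balance} it has Euler characteristic zero. Therefore
$$\dim H^1(X,A;V)=\dim H^2(X,A;V)=\dim H^1(X,B;V')\leq(g-1)\dim V,$$
where the inequality holds because $B$ generates $G$. We conclude by Lemma \ref{generation}.
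\end{proof}

\section{The gluing isomorphism}

Fix a bisection. Put $G=G_{A\cup B}$, $X=X_{A\cup B}$, $\Lambda=\Z_p[[G]]$, and
$$R=\ker(F_A\to G),\qquad T=(R/N_A)^{ab}.$$
Note that $R$ is a pro-$p$ group.

\begin{definition}
A \emph{gluing map} is a map $\theta:F_B\to F_A$ over $G$ such that $w_A\theta(w_B)=1$ and $R=N_A\cdot\langle\langle\theta(r_v):v\in B\rangle\rangle$.
\end{definition}

By Lemma \ref{degreeone}, a gluing map is automatically an isomorphism. To construct one, we first see that $X$ looks like $C_A$ with $|B|-1$ two-cells attached.

\begin{lemma}\label{relative}
For every $G$-module $M$, the group $H^i(X,C_A;M)$ vanishes for $i\neq2$, and for $i=2$ it equals $\Hom_\Lambda(T,M)$. The $\Lambda$-module $T$ is free of rank $|B|-1$.
\end{lemma}
\begin{proof}
The vanishing for $i\leq1$ holds because $\pi_1C_A\to G$ is surjective, and for $i\geq4$ it is clear. For $i=3$ we need $H^2(X,M)\to\bigoplus_{v\in A}H^2(X_v,M)$ to be surjective. This follows from \eqref{tail}, since $B\neq\emptyset$.

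As $A$ contains the archimedean places, Theorem \ref{input} identifies $H^2(X,C_A;M)$ with $H^2(BG,\bigvee_{v\in A}BG_v;M)$. This group classifies extensions of $G$ by $M$ equipped with a lift of $H_A\to G$. Restricting the lift to the kernel $R/N_A$ identifies it with $\Hom_\Lambda(T,M)$.

Thus $\Hom_\Lambda(T,-)$ is exact, and $T$ is projective. The Euler characteristic of the pair is $0-(1-n_A+|A|)=|B|-1$, so (G3) gives the freeness.
\end{proof}

Let $\theta:F_B\to F_A$ be any map over $G$, and let $f:R^{ab}\to M$ be equivariant. By Lemma \ref{local},
\begin{equation}\label{invariants}
\inv_v[f]=f(r_v)\quad(v\in A),\qquad\inv_v[f]=f(\theta(r_v))\quad(v\in B).
\end{equation}
Applying \eqref{tail} to the finite quotients of $R^{ab}$, we see that
\begin{equation}\label{hasse}
w_A\theta(w_B)\in JR^{ab}.
\end{equation}
This is the classical reciprocity law. We improve it in two stages.

\begin{lemma}\label{firstorder}
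There is a map $\theta:F_B\to F_A$ over $G$ such that $w_A\theta(w_B)\in R_2$, and such that the $r_v$ for $v\in A$ together with the $\theta(r_v)$ for $v\in B$ normally generate $R$.
\end{lemma}
\begin{proof}
Start with any $\theta$ over $G$, and let $t_v\in T$ be the class of $\theta(r_v)$. Let $T_0$ be the module with generators $e_v$, $v\in B$, and the single relation $\sum e_v=0$. It is free of rank $|B|-1$. Consider the natural maps
$$\Hom_\Lambda(T,M)\longrightarrow\bigoplus_{v\in B}M/J_vM\longleftarrow\Hom_\Lambda(T_0,M)$$
given by evaluation on the $t_v$ and on the $e_v$.

Both have as image the set of tuples whose sum vanishes in $M/JM$. For the second map this is because $\sum_{v\in B}J_vM=JM$. For the first, Lemma \ref{relative} shows that the classes $[f]$ with $f\in\Hom_\Lambda(T,M)$ are exactly the classes in $H^2(X,M)$ which are trivial at $A$. The claim then follows from \eqref{invariants} and \eqref{tail}.

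Pass to the limit $M=\Lambda$. We get two maps of right $\Lambda$-modules with the same image, whose sources are free of the same rank. By (G3) they differ by an isomorphism. Its dual is an isomorphism $u:T_0\to T$ satisfying
$$u(e_v)-t_v\in J_vT\qquad(v\in B).$$
By Lemma \ref{local}, modifying $\theta|_{F_v}$ by a cocycle valued in $R^{ab}$ changes the class of $\theta(r_v)$ by an arbitrary element of $J_vR^{ab}$. So we may arrange $t_v=u(e_v)$. Then the $t_v$ generate $T$, and their sum is zero.

Let $\overline N_A$ be the kernel of $R^{ab}\to T$. The class of $w_A\theta(w_B)$ now lies in $\overline N_A$, and by \eqref{hasse} it lies in $JR^{ab}$. Since $T$ is free, $\overline N_A$ is a direct summand of $R^{ab}$, so the class lies in $J\overline N_A$. By \eqref{fox} we can kill it by modifying $\theta$ by a cocycle valued in $\overline N_A$. This does not change the $t_v$. The listed elements then generate the module $R^{ab}$, so they normally generate the pro-$p$ group $R$.
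\end{proof}

The remaining error is a product of commutators. Modification by cocycles can only remove the part of an error which lies in the image of $J$. The next lemma shows that the rest can be removed by conjugating the local relations.

\begin{lemma}\label{commutators}
Let $U,U'\subset R$ be normal in $F_A$, with $U'$ normally generated by $y_1,\dots,y_m$. Put $E=[U,U']/[[U,U'],R]$. Then every element of $E$ is congruent modulo $JE$ to $\sum_i[x_i,y_i]$ for some $x_i\in U$.
\end{lemma}
\begin{proof}
The commutator map $U\times U'\to E$ is additive in each variable and equivariant for conjugation. For $h\in F_A$ we have
$$[x,hy_ih^{-1}]=h\cdot[h^{-1}xh,y_i]\equiv\chi(h)[h^{-1}xh,y_i]\pmod{JE}.$$
So the image of the continuous homomorphism $U^m\to E/JE$, $(x_i)\mapsto\sum[x_i,y_i]$, is a $\Z_p$-submodule containing topological generators. It is compact, so it is everything.
\end{proof}

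\begin{theorem}\label{existence}
Every bisection admits a gluing map.
\end{theorem}
\begin{proof}
Start with $\theta$ as in Lemma \ref{firstorder}, and with $a_v=1$ for $v\in A$. We will change $\theta$ and the $a_v$ so that
$$\epsilon=\prod_{v\in A}a_vr_va_v^{-1}\cdot\prod_{v\in B}\theta(r_v)$$
tends to $1$. Throughout, the $a_v$ will lie in $N_AR_2$, and the classes in $R^{ab}$ of the factors of $\epsilon$ will not change. In particular these factors, which we call $y_v$, will always normally generate $R$.

Suppose $\epsilon\in R_k$ with $k\geq2$, and put $E=R_k/R_{k+1}$. By Lemma \ref{commutators}, there are $x_v\in R_{k-1}$ for $v\in A\cup B$ with
$$\epsilon+\sum_v[x_v,y_v]\in JE.$$
We can require $x_v\in N_AR_2$ for $v\in A$. This is automatic for $k>2$. For $k=2$, let $U'$ be the normal closure of the $y_v$ with $v\in B$. Then $R=N_AU'$, so $R_2=[N_A,N_A][R,U']$, and we apply the lemma to each of these two factors.

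For $v\in A$, replace $a_v$ by $x_va_v$. For $v\in B$, conjugate $\theta|_{F_v}$ by $x_v$. Each $y_v$ is thereby conjugated by $x_v$. Since $E$ is central in $R/R_{k+1}$, the new $\epsilon$ lies in $JE$. By \eqref{fox}, we can now modify $\theta$ by a cocycle valued in $E$ to get $\epsilon\in R_{k+1}$.

The changes made at stage $k$ are trivial modulo $R_{k-1}$, and $\bigcap_kR_k=1$. So the process converges, and in the limit $\epsilon=1$.

Let $\alpha$ be the endomorphism of $F_A$ which on each $F_v$ is conjugation by $a_v$. We claim it is an automorphism. Suppose $V$ is simple and $c\in Z^1(F_A,V)$ satisfies $c\circ\alpha=0$. The restriction of $c$ to $R$ is an equivariant homomorphism, so $c(r_v)=c(\alpha(r_v))=0$ for $v\in A$. Thus $c$ kills $N_AR_2$, hence every $a_v$. It follows that $c=c\circ\alpha=0$, and the claim follows from Lemma \ref{surj} and (G2).

This $\alpha$ lies over $G$. It maps $N_A$ into itself, hence onto itself by (G2) applied to $H_A$. Since $\alpha(w_A)\theta(w_B)=1$, the map $\alpha^{-1}\theta$ is a gluing map.
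\end{proof}

Together with Proposition \ref{bisect}, this proves parts 1 and 2 of Theorem \ref{main}.

\begin{example}\label{q2}
Take $K=L=\Q$, $p=2$, $A=\{\infty,5\}$ and $B=\{2\}$. Then $n_A=n_B=3$. The group $H^1(G,\F_2)$ has basis $-1,2,5$. These classes are independent both in $\Q_2^\times/2$ and in $\mathbb R^\times/2\times\Q_5^\times/2$, so we have a bisection. The gluing map gives $X_2\simeq\Sigma_A=\RP^2\,\#\,X_5$. On fundamental groups, it says that the maximal pro-2 Galois group of $\Q_2$ is
$$\langle c,\sigma,\tau\mid c^2\cdot\sigma\tau\sigma^{-1}\tau^{-5}\rangle.$$
This is the presentation of \cite{serredem}, up to a change of generators. Here its square comes from the real place, and its remaining factor from the prime $5$.
\end{example}

\section{Uniqueness}

A gluing map can be composed with any automorphism of the surface which extends over the compression body on one side. We now show that this is the only ambiguity.

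\begin{definition}\label{handlebodygroup}
For $D=A$ or $B$, let $\mathcal H_D$ be the group of automorphisms of $F_D$ over $G$ which fix $w_D$, preserve $N_D$, and act on each factor $G_v$ of $H_D$ by conjugation by some element of $\ker(H_D\to G)$.
\end{definition}

When a gluing map is fixed, we use it to identify $F_B$ and $F_A$ with a single free $\Gamma$-group $F$, and we put $w=w_A=w_B^{-1}$.

\begin{lemma}\label{intersection}
For any gluing map, $N_A\cap N_B=\langle\langle w\rangle\rangle[N_A,N_B]$.
\end{lemma}
\begin{proof}
First, $R/N_A$ is a free pro-$p$ group. Indeed, let $M$ be the discrete $G$-module of continuous functions $G\to\F_p$, so that $H^2(R/N_A,\F_p)=H^2(H_A,M)$. This group injects into $\bigoplus_{v\in A}H^2(G_v,M)$, by the universal property of $H_A$. By Lemma \ref{relative} in degree $3$ and Theorem \ref{input}, the direct sum is a quotient of $H^2(G,M)=0$.

Now put $Q=N_B/\langle\langle w\rangle\rangle[N_A,N_B]$. It surjects onto $N_B/(N_A\cap N_B)=R/N_A$. The group $R=N_AN_B$ acts trivially on $Q^{ab}$. So $Q^{ab}$ is a $\Lambda$-module, generated by the $r_v$ with $v\in B$, whose sum is zero. We get surjections $T_0\to Q^{ab}\to T$. Since $T_0$ and $T$ are free of the same rank, both are isomorphisms. Thus $Q\to R/N_A$ is a split surjection of pro-$p$ groups which is bijective on abelianizations, so it is an isomorphism.
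\end{proof}

\begin{theorem}\label{unique}
Suppose $A$ contains a finite place. If $\theta$ and $\theta'$ are gluing maps, then $\theta'\in\mathcal H_A\,\theta\,\mathcal H_B$.
\end{theorem}
\begin{proof}
Identify the two free groups using $\theta$, and put $\phi=\theta'\theta^{-1}$. This is an automorphism of $F$ over $G$ which fixes $w$. Set
$$N_B'=\phi(N_B),\qquad U_0=N_A\cap N_B',\qquad U_1=[N_A,N_B'],\qquad U_{k+1}=[U_k,R]\ \ (k\geq1).$$
By Lemma \ref{intersection} applied to $\theta'$, the quotient $U_0/U_1$ is a $\Lambda$-module generated by $w$. We will construct $\alpha\in\mathcal H_A$ with $\alpha\equiv\phi$ modulo $N_B'$. Then $\alpha^{-1}\phi$ fixes $w$ and induces the identity on $H_B$, so it lies in $\mathcal H_B$, as required.

Let $\pi_A$ and $\pi_B$ be the projections from $F$ to $H_A$ and $H_B$. Since $N_AN_B=N_AN'_B=R$, both $(\pi_A,\pi_B)$ and $(\pi_A,\pi_B\phi^{-1})$ map $F$ onto $H_A\times_GH_B$. By (G2) they differ by an automorphism $\gamma$ of $F$. That is,
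\begin{equation}\label{congruences}
\gamma\equiv\on{id}\pmod{N_A},\qquad\gamma\equiv\phi\pmod{N_B'}.
\end{equation}
In particular $\gamma(w)\in U_0$. We now correct $\gamma$ until it fixes $w$.

\emph{Modulo $U_1$.} Write $\gamma(w)=\lambda w$ in $U_0/U_1$, with $\lambda\in\Lambda$. Since $\gamma$ lies over $G$, it differs from the identity by a cocycle valued in $R^{ab}$. So $(\chi(\lambda)-1)w=0$ in $R^{ab}/JR^{ab}$ by \eqref{fox}.

But $w$ has infinite order in that group. Indeed, by \eqref{tail} there is for each $n$ a class in $H^2(X,\Z/p^n(1))$ with invariant $1$ at a finite place of $A$, invariant $-1$ at a place of $B$, and invariant $0$ elsewhere. It comes from $G$ by Theorem \ref{input}, so it has the form $[f]$, and $f(w)=1$ by \eqref{invariants}. Therefore $\lambda-1\in J$.

By \eqref{fox}, we can modify $\gamma$ by a cocycle valued in $U_0/U_1$ to get $\gamma_1$ with $\gamma_1(w)\equiv w$ modulo $U_1$. It still satisfies \eqref{congruences}. It is also still an automorphism. For if a cocycle $c$ valued in a simple module has $c\circ\gamma_1=0$, then $c(w)=0$, so $c$ kills $U_0$. Hence $c\circ\gamma=0$ and $c=0$.

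\emph{Modulo $U_2$.} The elements $\gamma_1(r_v)$ with $v\in A$ normally generate $N_A$. Apply Lemma \ref{commutators} to the pair $(N_B',N_A)$, and argue as in Theorem \ref{existence}. We may conjugate $\gamma_1$ on each factor $F_v$, $v\in A$, by an element of $N_B'$, and then modify by a cocycle valued in $U_1/U_2$, to get $\gamma_2$ with $\gamma_2(w)\equiv w$ modulo $U_2$.

Since $U_2\subset R_3$, Lemma \ref{degreeone} shows that $\gamma_2$ is an automorphism. It is congruent to $\phi$ modulo $N_B'$, and on $H_A$ it acts by conjugation on each factor.

\emph{Modulo $U_{k+1}$, for $k\geq2$.} Suppose $\gamma_k$ is an automorphism with $\gamma_k\equiv\gamma_2$ modulo $U_1$ and $\gamma_k(w)\equiv w$ modulo $U_k$. The $\gamma_k(r_v)$ with $v\in A\cup B$ normally generate $R$. By Lemma \ref{commutators}, the error in $U_k/U_{k+1}$ is, modulo $J$, a sum of terms $[x_v,\gamma_k(r_v)]$ with $x_v\in U_{k-1}$.

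Recall that $F$ is the coproduct of the $F_v$ over $A$, and also over $B$. Using $w=\prod_{v\in A}r_v$, we remove the terms with $v\in A$ by conjugating the map on the factors of the first decomposition. Using $w^{-1}=\prod_{v\in B}r_v$, we then remove the terms with $v\in B$ by conjugating on the factors of the second. We remove what is left by a cocycle.

This gives $\gamma_{k+1}\equiv\gamma_k$ modulo $U_{k-1}$. As $U_{k-1}\subset R_2$, it is again an automorphism, by Lemma \ref{surj}.

The limit $\alpha$ of the $\gamma_k$ fixes $w$ and agrees with $\gamma_2$ modulo $U_1\subset N_A\cap N_B'$. So it has the required properties.
\end{proof}

This proves part 4 of Theorem \ref{main}.

\section{From Galois groups to Weil-Moore anima}

Fix a bisection and a gluing map, and put $\Sigma=BF\cup_we^2$. It has pinch maps to $C_A$ and $C_B$. They send the 2-cell to the sum of the 2-cells of $C_A$, and to minus the sum of the 2-cells of $C_B$. The following is part 3 of Theorem \ref{main}.

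\begin{theorem}\label{pushout}
There is a homotopy making the square
$$\xymatrix{\Sigma\ar[r]\ar[d]&C_B\ar[d]\\ C_A\ar[r]&X}$$
commute, and the resulting square is a pushout.
\end{theorem}
\begin{proof}
The two maps $\Sigma\to X$ agree on $\pi_1$. Since $BF$ is the completion of a finite wedge of circles, we can choose a pointed homotopy between their restrictions to $BF$. The obstruction to extending it over the 2-cell is an element $\xi\in\pi_2X$. Changing the homotopy changes $\xi$ by $c(w)$, for an arbitrary $c\in Z^1(F,\pi_2X)$. So by \eqref{fox} it suffices to show $\xi\in J\pi_2X$.

By the Hurewicz theorem, $\pi_2X=H_2(X,\Lambda)$. The higher homology of $BG$ with coefficients in $\Lambda$ vanishes. So does that of $BG_v$ for archimedean $v$, because $G_v$ injects into $G$. Theorem \ref{input} therefore gives
$$\pi_2X=\bigoplus_{v\mid\infty}H_2(X_v,\Lambda).$$
Thus $\xi=\sum_{v\mid\infty}\lambda_vs_v$, where $\lambda_v\in\Lambda$ and $s_v$ is the sphere covering $X_v$.

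Let $\omega\in H^2(X,\Z/p^n(1))$. The value of $\omega$ on $\xi$ is, up to sign, the difference between its two pullbacks to $\Sigma$, evaluated on the 2-cell. This difference is $\sum_{v\in A\cup B}\inv_v\omega=0$. On the other hand, the value is $\sum_{v\mid\infty}\chi(\lambda_v)d_v\inv_v\omega$, where $d_v$ is a unit times the degree of the covering. By \eqref{tail}, the archimedean invariants of $\omega$ can be prescribed arbitrarily, since we can compensate at a place of $B$. Letting $n$ grow gives $\chi(\lambda_v)=0$ for all $v$. Hence $\xi\in J\pi_2X$.

We now have a map from the pushout to $X$. It is an isomorphism on $\pi_1$, because $R=N_AN_B$. To check it on cohomology, we compare $H^*(X,C_A;M)$ with $H^*(C_B,\Sigma;M)$. Both are concentrated in degree $2$. There they equal $\Hom_\Lambda(T,M)$ and $\Hom_\Lambda(T_0,M)$ respectively, by Lemma \ref{relative} and by the cell structures. The comparison is induced by the map $T_0\to T$ sending $e_v$ to the class of $r_v$. This is a surjection between free modules of the same rank, hence an isomorphism.
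\end{proof}

\begin{corollary}\label{filled}
For every admissible $S$ and every $g\geq|S|+d(G_S)$, we have
$$X_S\simeq\Big(\bigvee_{v\in S}X_v\vee\bigvee^{g-|S|}S^1\Big)\cup_\Sigma\bigvee^{g}S^1,$$
where $\Sigma$ is a connected sum of $g$ tame local surfaces, and its map to the last wedge kills their inertia groups.
\end{corollary}
\begin{proof}
Take the splitting given by Theorem \ref{main}, and apply part 4 of Theorem \ref{input} to each place outside $S$.
\end{proof}

\begin{corollary}\label{deformations}
Let $\overline\rho:\Gamma\to GL_n(\F)$ be a representation over a finite field of characteristic $p$. For a pointed object $Z$ over $B\Gamma$, let $\mathfrak X(Z)$ denote the functor of framed deformations of $\overline\rho$ on $Z$, defined on animated Artinian local rings with residue field $\F$. Then
$$\mathfrak X(X_{A\cup B})\simeq\prod_{v\in A}\mathfrak X(X_v)\times_{\mathfrak X(\Sigma)}\prod_{v\in B}\mathfrak X(X_v).$$
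\end{corollary}
\begin{proof}
A framed deformation to $\mathcal O$ is a pointed map over $B\Gamma$ to $B\Gamma\times_{BGL_n(\F)}BGL_n(\mathcal O)$. This anima is $p$-finite over $B\Gamma$. So $\mathfrak X$ takes wedges to products and pushouts to fiber products.
\end{proof}

\begin{corollary}\label{rank}
Let $g(L)$ be the least $g$ for which there is a bisection with $A\supset S$ and $|A|=|B|=g$. Then
$$d(G_S)\leq g(L)\leq d(G_S)+|S|.$$
Consequently $G_{K,S}$ is topologically finitely generated if and only if $g(L)$ is bounded as $L$ ranges over the finite Galois extensions of $K$ which contain $\mu_p$ and are unramified outside $S$.
\end{corollary}
\begin{proof}
The upper bound is Proposition \ref{bisect}. The lower bound holds because the Frobenius elements at $B$ generate $G_S$. Finally, $G_{K,S}$ is the inverse limit of its quotients $G_S$ as $L$ grows.
\end{proof}

\section{Comparison with genuine 3-manifolds}

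We finish by proving Theorem \ref{manifold}. The idea is to realize the gluing map, to the required precision, by a homology cylinder.

\begin{proof}[Proof of Theorem \ref{manifold}]
Choose a bisection as in Proposition \ref{bisect}, and a gluing map. Now $F$ is a free pro-$p$ group of rank $2g$. Let $P\subset F$ be the subgroup generated by the $p^{k^2}$-th powers. Note that $P\subset F^{(k)}$.

The field $K$ has no real places. For $v\mid p$, the group $F_v$ has a basis in which
$$r_v=x_1^{q_v}[x_1,x_2]\cdots[x_{n_v-1},x_{n_v}],$$
where $q_v$ is the number of $p$-power roots of unity in $K_v$ (\cite{labute}). For the other finite places, $r_v=[\sigma,\tau]\tau^{1-q}$ with $q\equiv1$ modulo $p^{k^2}$. So in all cases $r_v$ is congruent modulo $P$ to the boundary word $r_v^0$ of a genuine surface of genus $n_v/2$ with one boundary circle. Let $Y_v$ be the corresponding closed surface.

Taking boundary connected sums of the bordered surfaces, we get surfaces $\Sigma_A^\circ$ and $\Sigma_B^\circ$ of genus $g$, with boundary words $w_A^0$ and $w_B^0$. By part 1 of Theorem \ref{main}, the element $\epsilon=w_A^0w_B^0$ lies in $P\cap[F,F]$. Hence the closed surface $Z=\Sigma_A^\circ\cup_{S^1}\Sigma_B^\circ$ maps to $B\overline F$, where $\overline F=F/F^{(k)}$.

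We claim that its fundamental class vanishes. By Hopf's formula, $H_2(\overline F,\Z)$ is the torsion subgroup $(F^{(k)}\cap[F,F])/[F,F^{(k)}]$ of $F^{(k)}/[F,F^{(k)}]$, and the class of $Z$ is $\epsilon$. The group $F/[F,F^{(k)}]$ is nilpotent of class at most $k$, and all $p^{k-1}$-th powers in it are central. So each of its lower central factors after the first is killed by $p^{k-1}$. It follows that $H_2(\overline F,\Z)$ is killed by $p^{(k-1)^2}$. On the other hand $\epsilon\in P$, so $\epsilon$ is divisible by $p^{k^2-k+1}$ in $F^{(k)}/[F,F^{(k)}]$. A torsion element can only be divided by torsion elements, so the class of $\epsilon$ is zero.

Since oriented bordism agrees with homology in degree $2$, there is a compact connected oriented 3-manifold $W$ with boundary $Z$, over which the map to $B\overline F$ extends.

From now on, homology has $\F_p$-coefficients. By duality, the image of $H_1(Z)$ in $H_1(W)$ has dimension $2g$. It therefore maps isomorphically to $H_1(\overline F)$. Suppose $H_1(W)\to H_1(\overline F)$ has a nonzero element in its kernel. As $\pi_1W\to\overline F$ is surjective, we can represent this element by a knot with trivial image in $\overline F$. The knot is nonzero in $H_1(W,Z)$, so its meridian is null-homologous in its complement. Integral surgery on it lowers $\dim H_1(W)$ by one, and the map to $B\overline F$ extends over the result.

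Repeating this, we arrange $H_1(W)\simeq H_1(\overline F)$. Then $H_2(W)=0$, because $W$ has Euler characteristic $1-2g$. So both $\Sigma_A^\circ\to W$ and $\Sigma_B^\circ\to W$ are homology equivalences. By Stallings' theorem \cite{stallings1}, they induce isomorphisms on $\pi_1/\pi_1^{(k)}$. Hence $\pi_1W/(\pi_1W)^{(k)}\simeq\overline F$, compatibly with both surfaces.

Now form the genuine compression bodies over $A$ and over $B$, as boundary connected sums of the manifolds $Y_v\times[0,1]$. Glue them to $W$ along $\Sigma_A^\circ$ and $\Sigma_B^\circ$. The two remaining discs in their outer boundaries form a sphere, which we cap with a ball. The resulting manifold has boundary $\bigsqcup_{v\in A\cup B}Y_v$, and its fundamental group is $\pi_1W$ modulo the $r_v^0$.

We have $r_v^0=r_v$ in $\overline F$. So by part 2 of Theorem \ref{main}, the quotient of this fundamental group by its $k$-th term is $G_{A\cup B}/G_{A\cup B}^{(k)}$, compatibly with the local groups. Finally, for each $v\notin S$, attach a solid torus to $Y_v$ with meridian $\tau$. This kills the inertia groups at those places, and gives the required $Y$.
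\end{proof}

\begin{thebibliography}{NSW08}

\bibitem[Cla26]{clausen} D. Clausen, \emph{Weil-Moore anima}, arXiv:2605.11950 (2026).

\bibitem[GL05]{gl} S. Garoufalidis and J. Levine, \emph{Tree-level invariants of three-manifolds, Massey products and the Johnson homomorphism}, Proc. Sympos. Pure Math. 73 (2005), 173--203.

\bibitem[Gas55]{gaschutz} W. Gasch\"utz, \emph{Zu einem von B. H. und H. Neumann gestellten Problem}, Math. Nachr. 14 (1955), 249--252.

\bibitem[GB25]{gropper} N. Gropper and O. Ben-Bassat, \emph{Arithmetic field theory via pro-$p$ duality groups}, arXiv:2504.19078 (2025).

\bibitem[JW82]{jw} U. Jannsen and K. Wingberg, \emph{Die Struktur der absoluten Galoisgruppe $\mathfrak p$-adischer Zahlk\"orper}, Invent. Math. 70 (1982), 71--98.

\bibitem[Koc02]{koch} H. Koch, \emph{Galois theory of $p$-extensions}, Springer, 2002.

\bibitem[Lab67]{labute} J. Labute, \emph{Classification of Demushkin groups}, Canad. J. Math. 19 (1967), 106--132.

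\bibitem[Mor12]{morishita} M. Morishita, \emph{Knots and primes}, Springer, 2012.

\bibitem[NSW08]{nsw} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem[Rez99]{reznikov} A. Reznikov, \emph{Hakenness and $b_1$}, arXiv:math/9903064 (1999).

\bibitem[SW24]{sw} W. Sawin and M. M. Wood, \emph{Finite quotients of 3-manifold groups}, Invent. Math. 237 (2024), 349--440.

\bibitem[Ser63]{serredem} J.-P. Serre, \emph{Structure de certains pro-$p$-groupes (d'apr\`es Demu\v skin)}, S\'eminaire Bourbaki 252 (1963).

\bibitem[Ser94]{serre} J.-P. Serre, \emph{Cohomologie galoisienne}, 5th ed., Springer, 1994.

\bibitem[Sta65]{stallings1} J. Stallings, \emph{Homology and central series of groups}, J. Algebra 2 (1965), 170--181.

\bibitem[Sta66]{stallings2} J. Stallings, \emph{How not to prove the Poincar\'e conjecture}, Ann. of Math. Studies 60 (1966), 83--88.

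\bibitem[Tur84]{turaev} V. Turaev, \emph{Nilpotent homotopy types of closed 3-manifolds}, Lecture Notes in Math. 1060 (1984), 355--366.

\bibitem[Wil20]{wilkes} G. Wilkes, \emph{Classification of pro-$p$ PD$^2$ pairs and the pro-$p$ curve complex}, Groups Geom. Dyn. 14 (2020), 177--198.

\bibitem[Win86]{wingberg} K. Wingberg, \emph{On the product formula in Galois groups}, J. Reine Angew. Math. 368 (1986), 172--183.

\end{thebibliography}

\end{document}
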